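\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Pf}{Pf}

\title[The higher spin 6-vertex model, Schur and Macdonald polynomials]{The higher spin 6-vertex model at the combinatorial point: a short proof of the Fonseca--Balogh theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fonseca and Balogh proved that the domain wall partition function of the spin $\ell/2$ generalization of the $6$-vertex model becomes a staircase Macdonald polynomial at $q=\exp(2\pi i/(2\ell+1))$.

A short proof of their theorem is given here. By evaluating one Pfaffian in two ways, the partition function is written as a single Schur polynomial in the fused spectral parameters. Its full symmetry, its leading coefficient and the wheel condition are read off from this formula.
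\end{abstract}

\maketitle

\section*{Introduction}

The partition function of the $6$-vertex model with Korepin's domain wall boundary conditions~\cite{Kor} is given by Izergin's determinant~\cite{Iz}. Stroganov~\cite{Str} and Okada~\cite{Oka} found that it turns into a Schur polynomial in all the spectral parameters when the crossing parameter $q$ is a primitive cube root of unity.

\medskip

Caradoc, Foda and Kitanine~\cite{CFK} carried the determinant over to spin $\ell/2$ by fusion. Fonseca and Balogh~\cite{FB} then showed that at the \emph{combinatorial point} $q=\exp(2\pi i/(2\ell+1))$ the result is a Macdonald polynomial. Their proof, the only one we know of, begins by rewriting the determinant in terms of residue pairings. This yields polynomiality and degree bounds and, case by case, a vanishing property called the wheel condition. A uniqueness theorem is proved for polynomials that are symmetric only in each half of the variables, a theorem of Feigin, Jimbo, Miwa and Mukhin~\cite{FJMM} supplies the Macdonald polynomial, and a separate recursion gives the constant. Full symmetry appears at the end, as a corollary.

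\medskip

Our purpose is to show that most of this work can be avoided by obtaining the symmetry first. The formula of Stroganov and Okada turns out to extend to every spin: the partition function is an explicit multiple of \emph{one Schur polynomial}, evaluated at the fused spectral parameters. This identity replaces the residue pairings, the degree estimates, the case analysis and the recursion. We keep from~\cite{FB} the idea of recognizing the Macdonald polynomial through the wheel condition, but uniqueness is now needed only for symmetric polynomials, where it is a count of zeros. Beyond the definition of the partition function and elementary linear algebra, the proof relies only on facts from Macdonald's book~\cite{Mac}.

\subsection*{Outline of the paper}
Section~\ref{sec:review} recalls the partition function, and Section~\ref{sec:schur} expresses it as a Schur polynomial. The theorem is stated and proved in Section~\ref{sec:main}. The special case of~\cite{FJMM} that we use, which is quoted in~\cite{FB}, is given a direct proof in Appendix~\ref{app}.

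\section{Review of the higher spin partition function}\label{sec:review}

Fix integers $n,\ell\geq1$. The rows and columns of an $n\times n$ grid carry spectral parameters $\bm x=(x_1,\dots,x_n)$ and $\bm y=(y_1,\dots,y_n)$, and we write $\bm z=(z_1,\dots,z_{2n})=(\bm x,\bm y)$. Fusion replaces each parameter by a geometric progression of length $\ell$:
\[
 \bar{\bm x}=(x_1,q^2x_1,\dots,q^{2\ell-2}x_1,\ \dots,\ x_n,q^2x_n,\dots,q^{2\ell-2}x_n)\ ,
\]
and likewise for $\bar{\bm y}$ and $\bar{\bm z}=(\bar{\bm x},\bar{\bm y})$. Put $L=n\ell$, $\Delta(\bm v)=\prod_{a<b}(v_a-v_b)$ and
\[
 K(u,v)=\frac{1}{(u-qv)(u-q^{-1}v)}=K(v,u)\ .
\]
Once its trivial factors are removed, the domain wall partition function of the spin $\ell/2$ model is
\begin{equation}\label{eq:def}
 \mathcal Z_{n,\ell}(\bm x,\bm y)=
 \frac{\prod_{i,j=1}^n\prod_{p=0}^{\ell}\prod_{k=0}^{\ell-1}(q^{2k}x_i-q^{2p-1}y_j)}{\Delta(\bar{\bm x})\Delta(\bar{\bm y})}
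 \det\big[K(\bar x_a,\bar y_b)\big]_{a,b=1}^{L}\ .
\end{equation}
As in~\cite[Section~2.3]{FB}, this formula is the definition of $\mathcal Z_{n,\ell}$.\footnote{In~\cite{FB} each $\ell\times\ell$ block is displayed transposed. The determinant is the same: since $K(q^{2j}x,q^{2i}y)=q^{4(\ell-1-i-j)}K(q^{2(\ell-1-i)}x,q^{2(\ell-1-j)}y)$, the change amounts to reversing the rows and columns within each block and rescaling them by factors whose product is $1$.}

From now on
\[
 N=2\ell+1\ ,\qquad q=e^{2\pi i/N}\ ,\qquad [k]=\frac{q^k-q^{-k}}{q-q^{-1}}\ ,\qquad [\ell]!=[1][2]\cdots[\ell]\ .
\]
Note that $[k+N]=[k]=-[-k]$.

\section{The partition function as a Schur polynomial}\label{sec:schur}

Let $\kappa$ be the partition in which each of $n-1,\dots,1,0$ is repeated $2\ell$ times. Let $k_1>\dots>k_{2L}$ be the integers between $0$ and $nN$ that are not divisible by $N$. Then $k_b-1=\kappa_b+2L-b$, so the Schur polynomial $s_\kappa$ in $2L$ variables is given by
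\begin{equation}\label{eq:alt}
 \Delta(\bm v)\,s_\kappa(\bm v)=\det M(\bm v)\ ,\qquad M(\bm v)=\big[v_a^{k_b-1}\big]_{a,b=1}^{2L}\ .
\end{equation}

\begin{prop}\label{prop:schur}
At the combinatorial point,
\begin{equation}\label{eq:schur}
 \mathcal Z_{n,\ell}(\bm x,\bm y)=\Big((-1)^{\binom\ell2}[\ell]!\Big)^n s_\kappa(\bar{\bm z})\ .
\end{equation}
In particular, $\mathcal Z_{n,\ell}$ is a symmetric polynomial in all $2n$ variables.
\end{prop}

\begin{proof}
Let $W(u)=\prod_{i=1}^n(u^N-x_i^N)$, and consider the antisymmetric function
\[
 B(u,v)=\big(W(u)-W(v)\big)K(u,v)\ .
\]
We compute the Pfaffian of $\mathcal B=[B(\bar z_a,\bar z_b)]_{a,b=1}^{2L}$ in two ways.

\emph{By blocks.} The polynomial $W$ vanishes on $\bar{\bm x}$, while $K(\bar x_a,\bar x_b)$ is finite because $q^e\neq1$ for odd $e$ with $|e|<N$. So the upper left $L\times L$ block of $\mathcal B$ is zero, and
\[
 (-1)^{\binom L2}\Pf\mathcal B=\det\big[-W(\bar y_b)K(\bar x_a,\bar y_b)\big]
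 =\prod_{i,j=1}^n(x_i^N-y_j^N)^\ell\,\det\big[K(\bar x_a,\bar y_b)\big]\ .
\]
For each of the $\ell$ values $\xi=q^{2k}x_i$ we have
\[
 x_i^N-y_j^N=\prod_{p=0}^{\ell}(\xi-q^{2p-1}y_j)\prod_{p=0}^{\ell-1}(\xi-q^{2p}y_j)\ .
\]
The first products make up the numerator in~\eqref{eq:def}, and the second ones make up $\Delta(\bar{\bm z})/(\Delta(\bar{\bm x})\Delta(\bar{\bm y}))$. Hence
\begin{equation}\label{eq:pf1}
 \Pf\mathcal B=(-1)^{\binom L2}\Delta(\bar{\bm z})\,\mathcal Z_{n,\ell}(\bm x,\bm y)\ .
\end{equation}

\emph{By coefficients.} The series $K(1,v)=\sum_{k\geq1}[k]v^{k-1}$ has $N$-periodic coefficients, so
\[
 B(u,v)=\frac{W(u)-W(v)}{u^N-v^N}\,\sum_{k=1}^{N-1}[k]\,u^{N-k-1}v^{k-1}\ .
\]
The fraction is a polynomial in $u^N$ and $v^N$ whose part of highest degree is $\sum_{j=0}^{n-1}u^{N(n-1-j)}v^{Nj}$. Therefore $B(u,v)=\sum_{a,b}C_{ab}\,u^{k_a-1}v^{k_b-1}$ for an antisymmetric matrix $C$, with $C_{ab}=0$ if $k_a+k_b>nN$ and $C_{ab}=[k_b]$ if $k_a+k_b=nN$. As $k_a+k_{2L+1-a}=nN$, the matrix $C$ vanishes above its antidiagonal, and
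\[
 \Pf C=\prod_{a=1}^{L}C_{a,2L+1-a}=\prod_{b=L+1}^{2L}[k_b]=(-1)^{\ell\lfloor n/2\rfloor}([\ell]!)^n\ .
\]
For the last equality, note that the $L$ smallest $k_b$ form $n$ runs, congruent modulo $N$ alternately to $1,\dots,\ell$ and to $-\ell,\dots,-1$. Now $\mathcal B=M(\bar{\bm z})\,C\,M(\bar{\bm z})^{\mathsf T}$, so
\begin{equation}\label{eq:pf2}
 \Pf\mathcal B=\det M(\bar{\bm z})\Pf C=(-1)^{\ell\lfloor n/2\rfloor}([\ell]!)^n\,\Delta(\bar{\bm z})\,s_\kappa(\bar{\bm z})\ .
\end{equation}

Compare \eqref{eq:pf1} with \eqref{eq:pf2}. The polynomial $\Delta(\bar{\bm z})$ is nonzero, and the sign in~\eqref{eq:schur} follows from $\binom L2=n\binom\ell2+\ell^2\binom n2$ and $\binom n2\equiv\lfloor n/2\rfloor \pmod 2$.
\end{proof}

\section{The Macdonald polynomial at the combinatorial point}\label{sec:main}

\subsection{The main result}

Let
\[
 \lambda=\ell\delta_n=\big(\ell(n-1),\ell(n-1),\dots,\ell,\ell,0,0\big)\ .
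\]
The Macdonald polynomial $P_\lambda(\bm z;Q,T)$ is the monomial symmetric polynomial $m_\lambda$ plus a combination of the $m_\nu$ with $\nu<\lambda$ in the dominance order. Its coefficients are rational functions of $Q$ and $T$, so their value at $(Q,T)=(q^2,q)$ has to be defined. As in~\cite[Section~4.3]{FB}, the point is approached along the branch of the curve $Q^{\ell-1}T^3=1$ that passes through it, namely
\[
 \Gamma:\qquad Q=q^2\tau^3\ ,\qquad T=q\,\tau^{1-\ell}\ ,\qquad \tau\to1\ .
\]
A rational function of $Q$ and $T$ is called \emph{regular on $\Gamma$} if it can be written with a denominator that does not vanish identically on $\Gamma$. It then restricts to an element of $\mathbb C(\tau)$.

\begin{thm}[Fonseca--Balogh]\label{thm:main}
For all $n,\ell\geq1$ the limit $P_{\ell\delta_n}(\bm z;q^2,q)$ along $\Gamma$ exists, and
\[
 \mathcal Z_{n,\ell}(\bm x,\bm y)=\gamma_{n,\ell}\,P_{\ell\delta_n}(\bm x,\bm y;q^2,q)\ ,\qquad
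 \gamma_{n,\ell}=\Big((-1)^{\binom\ell2}q^{\ell(\ell-1)(n-1)}[\ell]!\Big)^n\ .
\]
\end{thm}

\begin{rmk}
With $[\ell]_{q^2}!=q^{\binom\ell2}[\ell]!$, the constant reads
\[
 \gamma_{n,\ell}=\Big((-1)^{\binom\ell2}q^{\binom\ell2(2n-3)}[\ell]_{q^2}!\Big)^n\ ,
\]
which is the value derived in~\cite[Appendix~B]{FB}. In~\cite[Section~4.4]{FB} the exponent of $q$ is misprinted with an extra factor $2$.
\end{rmk}

We show that both sides have the same triangular form and satisfy the wheel condition, and that a polynomial with these properties is determined by its leading coefficient.

\subsection{The wheel condition}

\begin{defi}
Let $Q^{\ell-1}T^3=1$. A symmetric polynomial in $\bm z$ satisfies the \emph{wheel condition} if it vanishes whenever
\begin{equation}\label{eq:wheel}
 z_2=TQ^{s_1}z_1\ ,\qquad z_3=TQ^{s_2}z_2\ ,
\end{equation}
with integers $s_1,s_2\geq0$ and $s_1+s_2\leq\ell-1$. For $n=1$ the condition is empty.
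\end{defi}

At $(Q,T)=(q^2,q)$ the specializations~\eqref{eq:wheel} are
\begin{equation}\label{eq:wheelq}
 (z_1,z_2,z_3)=(u,q^au,q^bu)\ ,\qquad 0<a<b<N\ ,\quad a\text{ odd}\ ,\quad b\text{ even}\ .
\end{equation}
Let $U_n$ be the space of complex linear combinations of the $m_\nu(\bm z)$, $\nu\leq\ell\delta_n$, that vanish on~\eqref{eq:wheelq}. The \emph{leading coefficient} of an element of $U_n$ is its coefficient of $\bm z^{\ell\delta_n}$.

\begin{lemma}\label{lem:member}
The polynomial $s_\kappa(\bar{\bm z})$ belongs to $U_n$, and its leading coefficient is $q^{\ell(\ell-1)n(n-1)}$.
\end{lemma}

\begin{proof}
In a monomial $\bm v^\alpha$ of $s_\kappa(\bm v)$, any $r$ exponents add up to at most $\kappa_1+\dots+\kappa_r$, and $\bm v^\kappa$ has coefficient $1$. Cut the exponent vectors into $2n$ blocks of length $\ell$; the entries in the $i$th block of $\kappa$ all equal $\lambda_i/\ell$. Setting $\bm v=\bar{\bm z}$ turns $\bm v^\alpha$ into a multiple of $\bm z^\beta$, where $\beta_i$ is the sum of the $i$th block of $\alpha$. Thus any $j$ of the $\beta_i$ add up to at most $\lambda_1+\dots+\lambda_j$, and only $m_\nu$ with $\nu\leq\lambda$ occur. Moreover, $\beta=\lambda$ forces $\alpha=\kappa$: once the first $i-1$ blocks agree, the entries in the $i$th block of $\alpha$ are at most $\lambda_i/\ell$ and add up to $\lambda_i$. The leading coefficient is therefore $q^{(\ell-1)|\lambda|}$, where $|\lambda|=\ell n(n-1)$.

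Let $n\geq2$. If $N$ of the variables $\bm v$ are $u,qu,\dots,q^{N-1}u$, the corresponding rows of $M(\bm v)$ are linearly dependent, since $\sum_{e=0}^{N-1}q^{ek_b}=0$ for every $b$. By~\eqref{eq:alt}, $s_\kappa(\bm v)$ then vanishes when the $v_a$ are distinct, and by continuity in all cases. Under~\eqref{eq:wheelq} the list $\bar{\bm z}$ does contain every $q^eu$, $0\leq e<N$. The progression starting at $z_1$ gives the even $e<2\ell$, the one starting at $z_2$ gives the odd $e\geq a$, and the one starting at $z_3$ gives $e=2\ell$ and then the odd $e<a$.
\end{proof}

The next lemma uses the specializations $z_2=q^az_1$ with $a$ odd, as does~\cite[Appendix~A]{FB}. Here a single one suffices.

\begin{lemma}\label{lem:unique}
A nonzero element of $U_n$ has a nonzero leading coefficient.
\end{lemma}

\begin{proof}
The space $U_1$ consists of constants. Let $n\geq2$ and $0\neq f\in U_n$. The degree of $f$ in each variable is at most $\ell(n-1)$. Hence $f$ cannot vanish on $z_2=q^az_1$ for all odd $a$ with $0<a<N$: by symmetry it would have $\ell(2n-1)$ roots as a polynomial in $z_1$. Take the least odd $a>0$ for which
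\[
 h=f(u,q^au,z_3,\dots,z_{2n})\neq0\ .
\]
For each $k\geq3$, the polynomial $h$ vanishes on $z_k=q^bu$ when $b$ is odd and $0<b<a$, by minimality and symmetry. It also does so when $b$ is even and $a<b<N$, by~\eqref{eq:wheelq}. These are $\frac{a-1}2+\frac{N-a}2=\ell$ values of $b$, so $h$ has degree at least $2\ell(n-1)$ in $u$.

It follows that the coefficient of $(z_1z_2)^{\ell(n-1)}$ in $f$ is a nonzero polynomial in $z_3,\dots,z_{2n}$. It inherits the dominance bound and the wheel condition, so it lies in $U_{n-1}$, and it has the same leading coefficient as $f$. Induction on $n$ completes the proof.
\end{proof}

\subsection{The wheel condition for the Macdonald polynomial}

\begin{prop}\label{prop:curve}
The coefficients of $P_\lambda(\bm z;Q,T)$ are regular on $\Gamma$, and its restriction to $\Gamma$ satisfies the wheel condition over $\mathbb C(\tau)$.
\end{prop}

This statement concerns generic $\tau$ only. For $\ell\geq2$ it is a special case of~\cite[Lemma~2.3 and Theorem~2.4]{FJMM}. A proof for all $\ell\geq1$ is in Appendix~\ref{app}.

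\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Restrict $P_\lambda$ to $\Gamma$. As in~\cite{FB}, take the least $d\geq0$ such that $(\tau-1)^dP_\lambda$ has no pole at $\tau=1$, and let $f$ be its value there. Then $f\neq0$, and letting $\tau\to1$ in Proposition~\ref{prop:curve} shows that $f\in U_n$. If $d$ were positive, the leading coefficient of $f$ would vanish, contrary to Lemma~\ref{lem:unique}. So $d=0$, and $f=P_\lambda(\bm z;q^2,q)$ exists and has leading coefficient $1$.

By Lemma~\ref{lem:member}, the difference $s_\kappa(\bar{\bm z})-q^{\ell(\ell-1)n(n-1)}f$ lies in $U_n$ and has leading coefficient $0$. It vanishes by Lemma~\ref{lem:unique}, and Proposition~\ref{prop:schur} gives the theorem.
\end{proof}

\section{Final remarks}

\subsection{Symmetry}
Fonseca and Balogh ask which feature of the determinant accounts for its $S_{2n}$ symmetry~\cite[Section~5.3]{FB}. Section~\ref{sec:schur} gives an algebraic answer. When $q^N=1$, multiplication by $W(u)-W(v)$ turns Izergin's kernel into a polynomial involving exactly $2n\ell$ powers of each variable. This is the number of fused parameters, so the Pfaffian factors through an alternant in all of them.

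\subsection{Staircase Schur polynomials}
For $\ell=1$, Proposition~\ref{prop:schur} is the formula of~\cite{Str,Oka}, where the alternant with every third power missing already appears. Lascoux~\cite{Las} extended that formula in another direction, to kernels with more than two poles. The polynomial $s_\kappa$ is one of the $m$-staircase Schur functions of Biane, Cantini and Sportiello, and its vanishing at $u,qu,\dots,q^{N-1}u$, reproved in Lemma~\ref{lem:member}, is a case of~\cite[Proposition~10]{BCS}.

\appendix

\section{The Macdonald polynomial on the curve $\Gamma$}\label{app}

We prove Proposition~\ref{prop:curve}. The separation of eigenvalues and the telescoping of the Cauchy kernel are ideas from~\cite{FJMM}, where the latter is applied to one-row partitions. The inductions of that paper are replaced by identity~\eqref{eq:hook} below, which is a form of the vanishing of super Macdonald polynomials outside a fat hook~\cite{SV}.

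Let $\bm w=(w_1,\dots,w_{2n})$ and $(v;Q)_s=\prod_{0\leq i<s}(1-Q^iv)$. We use three facts from~\cite[Chapter~VI, Sections~3, 4 and~6]{Mac}, valid for indeterminates $Q$ and $T$.

\begin{itemize}
\item[(a)] The $P_\nu(\bm w)$ form a basis of eigenvectors of Macdonald's operator $D(X)$, with eigenvalues $d_\nu(X)=\prod_{i=1}^{2n}(1+XQ^{\nu_i}T^{2n-i})$. The matrix of $D(X)$ in the basis $m_\nu(\bm w)$ has entries polynomial in $Q$, $T$ and $X$.
\item[(b)] For any number of variables $z_i$, the Cauchy identity holds:
\begin{gather*}
 \Pi(\bm z;\bm w):=\prod_{i,j}\frac{(Tz_iw_j;Q)_\infty}{(z_iw_j;Q)_\infty}=\sum_\nu b_\nu P_\nu(\bm z)P_\nu(\bm w)\ ,\\
 b_\nu=\prod_{s\in\nu}\frac{1-Q^{a(s)}T^{l(s)+1}}{1-Q^{a(s)+1}T^{l(s)}}\ .
\end{gather*}
Here $a(s)$ and $l(s)$ are the arm and leg of the box $s$, and $P_\nu=0$ if there are fewer variables than nonzero parts of $\nu$. The denominators in the power series $\Pi$ are products of factors $1-Q^k$, so its coefficients are regular on $\Gamma$.
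\item[(c)] By the Pieri rule, the product of $P_\nu$ and an elementary symmetric polynomial is a combination of $P_\mu$ with $\mu_i-\nu_i\in\{0,1\}$ for all $i$.
\end{itemize}

On $\Gamma$, the identity $Q^aT^b=1$ means that $3a=(\ell-1)b$ and $2a+b=kN$ for an integer $k$. Solving these equations,
\begin{equation}\label{eq:res}
 Q^aT^b=1\text{ on }\Gamma\quad\Longleftrightarrow\quad (a,b)=\big(k(\ell-1),3k\big)\text{ for some }k\in\mathbb Z\ .
\end{equation}
On the other hand, for $k\geq1$ and $i+3k-1\leq2n$,
\begin{equation}\label{eq:gap}
 \lambda_i-\lambda_{i+3k-1}\geq\lambda_i-\lambda_{i+2k}=k\ell>k(\ell-1)\ .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
We may assume $n\geq2$.

\emph{Regularity.} Suppose that $d_\nu(X)=d_\lambda(X)$ on $\Gamma$, as polynomials in $X$. By~\eqref{eq:res} there are a permutation $\sigma$ and integers $c_j$ with $\sigma(j)=j+3c_j$ and $\lambda_{\sigma(j)}=\nu_j-c_j(\ell-1)$. If $\sigma(j)>\sigma(j+1)$ for some $j$, then $k=c_j-c_{j+1}\geq1$ and
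\[
 \sigma(j)-\sigma(j+1)=3k-1\ ,\qquad \lambda_{\sigma(j+1)}-\lambda_{\sigma(j)}\leq k(\ell-1)\ ,
\]
contrary to~\eqref{eq:gap}. So $\sigma$ is the identity and $\nu=\lambda$.

We can therefore fix $X\in\mathbb C$ such that the matrix of
\[
 \pi=\prod_{\nu\neq\lambda}\frac{D(X)-d_\nu(X)}{d_\lambda(X)-d_\nu(X)}
\]
in the monomial basis is regular on $\Gamma$, where $\nu$ runs over the partitions of $|\lambda|$ with at most $2n$ parts. Let $\pi$ act by this formula in degree $|\lambda|$ in $\bm w$, and by zero in the other degrees. It fixes $P_\lambda(\bm w)$ and annihilates every other $P_\nu(\bm w)$. In particular $P_\lambda=\pi m_\lambda$ is regular on $\Gamma$.

\emph{Vanishing.} By (b),
\begin{equation}\label{eq:proj}
 \pi\,\Pi(\bm z;\bm w)=b_\lambda P_\lambda(\bm z)P_\lambda(\bm w)\ ,
\end{equation}
so $b_\lambda$ is regular on $\Gamma$. Its restriction is not zero. Otherwise, by~\eqref{eq:res}, a box in some row $i$ would have arm $k(\ell-1)$ and leg $3k-1$, giving $\lambda_i-\lambda_{i+3k-1}\leq k(\ell-1)$, again contrary to~\eqref{eq:gap}.

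Next, for indeterminates $Q,T,\xi_1,\dots,\xi_{\ell-1}$,
\begin{equation}\label{eq:hook}
 \pi\bigg(\Pi(z_4,\dots,z_{2n};\bm w)\prod_{k=1}^{\ell-1}\prod_{j=1}^{2n}(1-\xi_kw_j)\bigg)=0\ .
\end{equation}
Indeed, the kernel here has $2n-3$ variables $z_i$, so by (b) it involves only $P_\nu(\bm w)$ with $\nu_{2n-2}=0$. By (c), each of the $\ell-1$ products over $j$ raises this part by at most $1$, whereas $\lambda_{2n-2}=\ell$.

Now restrict \eqref{eq:proj} and \eqref{eq:hook} to $\Gamma$ and impose~\eqref{eq:wheel}. With $s_3=\ell-1-s_1-s_2$ we also have $z_1=TQ^{s_3}z_3$, so
\[
 \prod_{i=1}^3\frac{(Tz_iw;Q)_\infty}{(z_iw;Q)_\infty}
 =\prod_{i=1}^3\frac{(Tz_iw;Q)_\infty}{(Q^{s_i}Tz_iw;Q)_\infty}
 =\prod_{i=1}^3(Tz_iw;Q)_{s_i}\ .
\]
This is a product of $\ell-1$ factors of the form $1-\xi_kw$. The left side of~\eqref{eq:proj} therefore vanishes by~\eqref{eq:hook}, and so does $P_\lambda(\bm z)$.
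\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS}
P.~Biane, L.~Cantini, and A.~Sportiello, \emph{Doubly-refined enumeration of alternating sign matrices and determinants of 2-staircase Schur functions}, arXiv:1101.3427.

\bibitem{CFK}
A.~Caradoc, O.~Foda, and N.~Kitanine, \emph{Higher spin vertex models with domain wall boundary conditions}, J. Stat. Mech. (2006), P03012, arXiv:math-ph/0601061.

\bibitem{FJMM}
B.~Feigin, M.~Jimbo, T.~Miwa, and E.~Mukhin, \emph{Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials}, Int. Math. Res. Not. (2003), no.~18, 1015--1034, arXiv:math/0209042.

\bibitem{FB}
T.~Fonseca and F.~Balogh, \emph{The higher spin generalization of the 6-vertex model with domain wall boundary conditions and Macdonald polynomials}, arXiv:1210.4527.

\bibitem{Iz}
A.~G. Izergin, \emph{Partition function of a six-vertex model in a finite volume}, Dokl. Akad. Nauk SSSR \textbf{297} (1987), 331--333.

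\bibitem{Kor}
V.~E. Korepin, \emph{Calculation of norms of Bethe wave functions}, Comm. Math. Phys. \textbf{86} (1982), 391--418.

\bibitem{Las}
A.~Lascoux, \emph{Gaudin functions, and Euler--Poincar\'e characteristics}, arXiv:0709.1635.

\bibitem{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem{Oka}
S.~Okada, \emph{Enumeration of symmetry classes of alternating sign matrices and characters of classical groups}, J. Algebraic Combin. \textbf{23} (2006), 43--69, arXiv:math/0408234.

\bibitem{SV}
A.~N. Sergeev and A.~P. Veselov, \emph{Deformed Macdonald--Ruijsenaars operators and super Macdonald polynomials}, Comm. Math. Phys. \textbf{288} (2009), 653--675.

\bibitem{Str}
Yu.~G. Stroganov, \emph{A new way to deal with Izergin--Korepin determinant at root of unity}, arXiv:math-ph/0204042.

\end{thebibliography}

\end{document}
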